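\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\hH}{\hat{\mathbf{H}}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\E}{\mathbb{E}}

\title{Serving One User More --- Degrees of Freedom of the $K$-User MIMO BC with Delayed and Mixed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $K$-user broadcast channel with $M$ transmit antennas and $N$ antennas per receiver. With outdated channel state information at the transmitter (CSIT), Maddah-Ali and Tse found the degrees of freedom (DoF) when the transmitter has an antenna for every receive antenna. With fewer transmit antennas they settled $(M,N,K)=(2,1,3)$ and left the general problem open. We show that their outer bound is achievable for every $K$ whenever $M\geq (K-1)N$. In particular, $M$ antennas serving $M+1$ single-antenna users have exactly $(M+1)/(1+\frac12+\cdots+\frac1M+\frac1M)$ DoF, and the remaining range $2N<M<3N$ of the symmetric three-user channel is settled. The scheme delivers signals to groups of receivers as if they could pool their observations, although they never cooperate. We then apply the idea of Gou and Jafar of placing zero-forced private messages underneath quantized interference in every slot. This determines the entire DoF region for $M\geq(K-1)N$ when the transmitter also has current CSIT of any given quality.
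\end{abstract}

\section{Introduction}
What is known about the value of outdated channel state information at the transmitter (CSIT) depends on how the number of transmit antennas compares with the number of users. Consider a broadcast channel (BC) with $M\geq 2$ transmit antennas and $K$ single-antenna users. The channel is i.i.d.\ in time and the transmitter learns it one slot late. Maddah-Ali and Tse (MAT) \cite{MAT} proved that the sum degrees of freedom (DoF) are at most
\begin{equation}\label{eq:mat}
\frac{K}{\sum_{i=1}^{K}1/\min\{i,M\}},
\end{equation}
and their achievability results fall into three cases.
\begin{enumerate}
\item {\bf No more users than antennas:} For $K\leq M$ the bound is achieved.
\item {\bf Two antennas and three users:} The bound is achieved by a special scheme that begins by adding the symbols of two users.
\item {\bf Every other case with $K>M$:} A gap remains. For three antennas and four users, their scheme gives $54/31$ DoF and the bound is $24/13$.
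\end{enumerate}
The same gap appears when each user has $N$ antennas. Vaze and Varanasi \cite{VV} extended the outer bound to this setting. For three users it is known to be tight if $M\leq 2N$ or $M\geq 3N$ \cite{AGK,VV}. For $2N<M<3N$, the schemes of Abdoli et al.\ \cite{AGK} and of Zhang and Wang \cite{ZW} give inner bounds only.

A transmitter often has a rough estimate of the current channel as well. This is called mixed CSIT. Gou and Jafar \cite{GJ} and, independently, Yang et al.\ \cite{YKGY} found its optimal use for two single-antenna users, building on Kobayashi et al.\ \cite{KYGY}. Yi et al.\ \cite{YYGK} treated two users with multiple antennas. De Kerret et al.\ \cite{QMAT} found the sum DoF for $K$ single-antenna users, again under the condition $K\leq M$. In this work we determine the DoF region, with delayed or mixed CSIT and for any $K$, when the transmitter lacks the antennas for up to one whole user.

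\subsection{Overview of results}
Let $(K-1)N\leq M\leq KN$ and
\[
\tau=\frac1N\left(1+\frac12+\cdots+\frac1{K-1}\right)+\frac1M .
\]
With delayed CSIT alone, we show that the sum DoF are exactly $K/\tau$. Thus three antennas and four single-antenna users have $24/13$ DoF. Three users with $2N\leq M\leq 3N$ have $6MN/(3M+2N)$ DoF.

For mixed CSIT we use the parameter $\alpha\in[0,1]$ of \cite{GJ}. A signal of power $P$ that is zero-forced with the current estimate leaks with power $P^{\alpha}$. With $\beta=1-\alpha$, we show that the sum DoF are
\begin{equation}\label{eq:sum}
\min\left\{M,\ \beta KN+\frac{K}{\tau}\left(1-\frac{\beta KN}{M}\right)\right\}.
\end{equation}
For $M=K=2$ and $N=1$ this is the value $2-\frac23\alpha$ of \cite{GJ}. For three antennas and four single-antenna users it is $\min\{3,(44-20\alpha)/13\}$. In both settings we find the whole DoF region. The contribution is the achievable scheme; the outer bound is of a known type.

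\subsection{The achievable schemes: key ideas}
\subsubsection{Earlier schemes}
The MAT scheme sends $K$ symbols for one user in a single slot. That user needs the $K-1$ equations overheard by the others. Overheard equations are combined into symbols wanted by two users, then by three, and so on. With only $K-1$ antennas, the $K$ equations of the first slot are linearly dependent, and one of them is wasted.

With mixed CSIT, Kobayashi et al.\ quantize the interference left by imperfect zero-forcing and forward it digitally. Gou and Jafar observed that this description occupies only the top $\alpha$ fraction of the signal levels. The bottom $\beta$ fraction can carry new zero-forced messages, so the current CSIT is useful in every slot.

\subsubsection{New scheme: relations and pools}
Our basic object is a \emph{relation}: a list of signals, one for each user in some set, that add up to zero. Each user wants its own entry. The size of the set is the order of the relation.

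To create relations, we take one data symbol $a_k$ per user and transmit $a_1+\cdots+a_K$, with $M$ such sums in each slot. All the receivers together could recover the sum. It therefore equals $y_1+\cdots+y_K$, where receiver $k$ can compute $y_k$ by itself. So $(a_k-y_k)_k$ is a relation of order $K$, and delivering it delivers the data.

We then lower the order one step at a time. For example, take two relations $v_1+v_2+v_3=0$ and $w_1+w_2+w_3=0$, and let
\begin{equation}\label{eq:three}
f=v_1+w_2=(v_1-w_1)-w_3=(w_2-v_2)-v_3 .
\end{equation}
Suppose $f$ is transmitted so that any two of the three users could recover it by pooling their observations. Then each expression in \eqref{eq:three} gives a relation of order two, which is just a symbol wanted by two users. Delivering these three symbols gives every user both of its entries.

In general, the step from order $j+1$ to order $j$ requires delivery to pools of $j$ users. We do this by a MAT-like recursion. Its busiest slots involve a pool of $j$ users and $K-j-1$ overhearing users, so antennas for $K-1$ users suffice. For three antennas, four users and 18 symbols per user, the scheme takes 39 slots, as follows.
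\begin{center}
\begin{tabular}{llll}
\hline
Signals sent & Recoverable by & Slots & Relations left\\
\hline
18 sums & all four users & $6$ & 18 of order 4\\
6 & any three users & $2$ & 24 of order 3\\
3 per triple & any two users of the triple & $4+1$ & 36 of order 2\\
6 per pair & each user of the pair & $12+8+6$ & none\\
\hline
\end{tabular}
\end{center}
This gives $72/39=24/13$ DoF.

\subsubsection{New scheme: adding current CSIT}
Two obstacles arise when the layering of \cite{GJ} is applied to this scheme. First, with $M<KN$ the transmitter cannot zero-force independent streams to all users. It can, however, zero-force a relation to all users. This is the mechanism behind the space-time interference alignment of Lee and Heath \cite{LH}.

Second, in \cite{GJ} a receiver decodes the strong signal and subtracts it, whereas no single receiver decodes a signal meant for a pool. We therefore forward to each receiver a quantized copy of its own interference, as de Kerret et al.\ \cite{QMAT} do for the overhearing users. After a suitable normalization these copies themselves form a relation, so they can be zero-forced too.

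\section{System Model}\label{sec:model}
There are $K\geq2$ users. At time $t$, receiver $k$ observes
\[
Y_k(t)=\bH_k(t)X(t)+Z_k(t)\in\mathbb{C}^N ,
\]
where the $Z_k(t)\sim\mathcal{CN}(0,\mathbf{I})$ are independent and the input $X(t)\in\mathbb{C}^M$ satisfies $\frac1n\sum_{t=1}^n\E\|X(t)\|^2\leq P$. The $KN\times M$ matrix $\bH(t)$ with blocks $\bH_k(t)$ is
\[
\bH(t)=\hH(t)+P^{-\beta/2}\,\tH(t),\qquad \beta=1-\alpha\in[0,1].
\]
The estimate $\hH(t)$ and the normalized error $\tH(t)$ are independent of each other and i.i.d.\ in time. Each has a bounded density and a finite second moment, and their laws do not depend on $P$. The users need not have identically distributed channels. When $\alpha=1$ we also allow $\hH(t)=0$, which is the setting of \emph{delayed CSIT}.

Let $G^t$ denote all estimates and errors up to time $t$, and let $G=G^n$. The messages $W=(W_1,\ldots,W_K)$ are independent and uniform. The input $X(t)$ is a function of $(W,G^{t-1},\hH(t))$, and the receivers know $G$. Achievable rates are defined in the usual way. The DoF region is the closure of the set of $(d_1,\ldots,d_K)$ for which rates $R_k=d_k\log P+o(\log P)$ are achievable. We write
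\[
m_i=\min\{iN,M\},\qquad \tau_s=\sum_{i=1}^s\frac1{m_i},\qquad [s]=\{1,\ldots,s\}.
\]
Logarithms are to base two. We write $\xi=O_p(g)$ if $\|\xi\|/g$ is bounded in probability as $P\to\infty$.

\subsection{An equivalent model}\label{sec:equiv}
This form of the channel is used for achievability when $\beta>0$. Let $(K-1)N\leq M\leq KN$, so that $\nu=KN-M$ lies between $0$ and $N$. Define the $M$-dimensional space
\[
\cC=\Big\{(v_1,\ldots,v_K)\in(\mathbb{C}^N)^K:\ \text{the first $\nu$ coordinates of } v_1+\cdots+v_K\text{ are zero}\Big\}.
\]
We call the first $\nu$ coordinates \emph{shared} and the other $N-\nu$ coordinates \emph{free}.

Let $\bH$ have all its $M\times M$ minors nonzero. Let $\bH'$ be its first $M$ rows and $\bH''$ the remaining rows. The matrix $\Gamma=[-\bH''\bH'^{-1}\ \ \mathbf{I}_\nu]$ satisfies $\Gamma\bH=0$. Any $\nu$ of its columns are independent, since otherwise the complementary $M$ rows of $\bH$ would be dependent. Split $\Gamma$ into $\nu\times N$ blocks $\Gamma_1,\ldots,\Gamma_K$. Then the matrices
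\[
\mathbf{R}_k=\begin{bmatrix}\Gamma_k\\ \mathbf{I}_{N-\nu}\quad 0\end{bmatrix}
\]
are invertible. The map $\Phi(\bH):x\mapsto(\mathbf{R}_k\bH_kx)_{k\in[K]}$ is an isomorphism from $\mathbb{C}^M$ onto $\cC$, and it depends smoothly on $\bH$.

Receiver $k$ multiplies its output by $\mathbf{R}_k$, computed from the \emph{true} channel. Denote the stacked results by $\bar Y(t)$. If the input is $X(t)=\Phi(\hH(t))^{-1}v+x$ with $v\in\cC$ and $x\in\mathbb{C}^M$, then
\begin{equation}\label{eq:equiv}
\bar Y(t)=v+P^{-\beta/2}\mathbf{B}(t)v+\Phi(\bH(t))x+O_p(1),
\end{equation}
where
\[
\mathbf{B}(t)=P^{\beta/2}\big(\Phi(\bH(t))\Phi(\hH(t))^{-1}-\mathbf{I}\big).
\]
Almost surely $\Phi$ is differentiable at $\hH(t)$, so $\mathbf{B}(t)$ converges as $P\to\infty$ and is $O_p(1)$. The purpose of the normalization is that $\mathbf{B}(t)$ maps $\cC$ \emph{into $\cC$}. The leakage from zero-forcing is thus a signal that can itself be zero-forced.

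\section{Results}
For a nonnegative tuple $d$, let $d_{(1)}\geq\cdots\geq d_{(K)}$ be its entries in decreasing order.

\begin{theorem}\label{thm:delayed}
Let $M\geq(K-1)N$. With delayed CSIT, the DoF region is the set of nonnegative tuples with
\begin{equation}\label{eq:delayed}
\sum_{i=1}^K\frac{d_{(i)}}{m_i}\leq1 .
\end{equation}
In particular, the sum DoF are $K/\tau_K$.
\end{theorem}

For $N=1$, this shows that \eqref{eq:mat} is tight for $K=M+1$ and every $M$. Together with the case $M\leq 2N$ in \cite[Theorem 3]{VV}, it gives the DoF region of the symmetric three-user channel with Rayleigh fading for all $M$ and $N$.

\begin{theorem}\label{thm:mixed}
Let $M\geq(K-1)N$ and $0\leq\alpha\leq1$. With mixed CSIT, the DoF region is the set of nonnegative tuples with
\begin{equation}\label{eq:mixed}
\sum_{i=1}^K\frac{(d_{(i)}-\beta N)^+}{m_i}+\frac1{m_K}\Big(\sum_{k=1}^K\min\{d_k,\beta N\}-\beta m_K\Big)^+\leq\alpha .
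\end{equation}
\end{theorem}

Inequality \eqref{eq:mixed} is a budget for the $\alpha$ fraction of signal levels that rely on outdated CSIT. Each user obtains up to $\beta N$ DoF by zero-forcing. The first term pays for demands beyond that amount. The second term pays for the relations that allow zero-forcing to serve more streams than there are antennas.

The region is convex and symmetric, so the sum DoF are attained at a point with equal entries. This gives \eqref{eq:sum}. For $N<M\leq KN$, the full $M$ DoF are available if and only if $\beta\geq M/(KN)$.

\section{Outer bounds}
\subsection{Outer bound for the delayed CSIT setting}
For identically distributed users, the bound \eqref{eq:delayed} is due to \cite{MAT} for $N=1$ and to \cite{VV} in general. Under our assumptions it is the case $\alpha=1$ of the next argument.

\subsection{Outer bound for the mixed CSIT setting}
We use the chain of enhanced receivers of \cite{MAT}. Mixed CSIT versions of this chain appear in \cite{GJ,YKGY,YYGK,KYG,CYE}. To cover our fading model, we prove the required entropy inequality by a form of the aligned images argument of Davoodi and Jafar \cite{DJ}. We write $a\preceq b$ for $a\leq b+n\,o(\log P)$, where $n$ is taken large for each $P$.

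Let $\lfloor\cdot\rfloor$ round real and imaginary parts down, and set
\[
x(t)=\lfloor X(t)\rfloor,\qquad y_k(t)=\lfloor\bH_k(t)x(t)\rfloor .
\]
For a set $\cA$ of receive antennas, $y_{\cA}$ denotes the corresponding rounded outputs. We need three elementary facts.

(a) The difference $Y_k(t)-y_k(t)$ has a bounded second moment. Hence $I(W;Y_k^n|y_k^n,G)=O(n)$, and Fano's inequality gives $H(W_k|y_k^n,G)\preceq0$.

(b) Suppose $\xi(t)\in\Zi$ and $|\xi(t)|\leq(\|\bH(t)\|+2)\,2^{\lambda(t)/2}$, where the $\lambda(t)$ are nonnegative random integers with $\frac1n\sum_t\E\lambda(t)\leq\log P+O(1)$. Then $H(\lambda^n)=O(n\log\log P)$, and counting lattice points gives $H(\xi^n|G)\preceq\sum_t\E\lambda(t)$. Taking $\lambda(t)=\lceil\log(1+\|x(t)\|^2)\rceil$ shows that $H(y_{\cA}^n|G)\preceq|\cA|\,n\log P$.

(c) If $|\cA|=M$, then $H(x^n|y_{\cA}^n,G)\preceq0$. Indeed, $y_{\cA}(t)$ locates $x(t)$ to within $O(\|\bH_{\cA}(t)^{-1}\|)$, where $\bH_{\cA}$ consists of the rows in $\cA$. The density and second moment of $\bH(t)$ are bounded uniformly in $P\geq1$. Hence $\Pr(|\det\bH_{\cA}(t)|<\epsilon)$ decays as a power of $\epsilon$, and $\E\log(1+\|\bH_{\cA}(t)^{-1}\|)=O(1)$.

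\begin{lemma}\label{lem:ratio}
Let $\cA$ be a nonempty set of receive antennas, $b$ another receive antenna, and $U$ any subset of the messages. Then
\[
H(y_{\{b\}}^n|y_{\cA}^n,U,G)\preceq\frac1{|\cA|}H(y_{\cA}^n|U,G)+n\beta\log P .
\]
\end{lemma}

\begin{proof}
Let $W'$ be a conditionally independent copy of $W$ given $(y_{\cA}^n,U,G)$. Let $x'$ and $y'$ be the signals that it produces over the same channels. Then $y'_{\cA}=y_{\cA}$, and $(W',G)$ has the law of $(W,G)$. Put
\[
\Delta(t)=x(t)-x'(t),\qquad\lambda(t)=\lceil\log(1+\|\Delta(t)\|^2)\rceil .
\]
Conditional independence and fact (b), applied to $y_{\{b\}}-y'_{\{b\}}$, give
\begin{equation}\label{eq:r1}
H(y_{\{b\}}^n|y_{\cA}^n,U,G)=H(y_{\{b\}}^n|y_{\cA}^n,U,G,W')\preceq\sum_t\E\lambda(t).
\end{equation}

The variable $F_t=(W,W',G^{t-1},\hH(t))$ determines $\Delta(t)$. Every entry of $\bH_{\cA}(t)\Delta(t)$ has modulus at most $\sqrt2$. So, given $F_t$ with $\Delta(t)\neq0$, each of the $|\cA|$ entries of $\tH_{\cA}(t)\Delta(t)/\|\Delta(t)\|$ lies in a known disc of area $2\pi P^{\beta}/\|\Delta(t)\|^2$. These entries are coordinates of $\tH(t)$ in an orthonormal basis determined by $F_t$. We bound the entropy of the other coordinates, and of all coordinates when $\Delta(t)=0$, by their second moments. This gives
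\[
h(\tH(t)|F_t)\leq|\cA|\big(\beta\log P-\E\lambda(t)\big)+O(1).
\]
The error $\tH(t)$ has a bounded density and is independent of $(G^{t-1},\hH(t))$. Therefore
\begin{equation}\label{eq:r2}
|\cA|\sum_t\big(\E\lambda(t)-\beta\log P\big)\preceq\sum_tI(\tH(t);W,W'|G^{t-1},\hH(t))\leq I(G;W,W').
\end{equation}
Finally, $W$ is independent of $G$, so
\begin{equation}\label{eq:r3}
I(G;W,W')=I(W';G|W)\leq I(W';G,W|U)=I(W';y_{\cA}^n,G|U)=H(y_{\cA}^n|U,G).
\end{equation}
Combining \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3} proves the lemma.
\end{proof}

Label the users so that $d_1\geq\cdots\geq d_K$, and let $E_s=H(y_1^n,\ldots,y_s^n|W_1,\ldots,W_s,G)$. Let $1\leq s<s'\leq K$. The first $s$ users have $m_s=sN$ antennas. By (c), the outputs of $m_{s'}-m_s$ further antennas, together with these, determine the outputs of the first $s'$ users up to negligible entropy. We apply Lemma \ref{lem:ratio} to each further antenna and use (a), to get
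\[
n\sum_{k=s+1}^{s'}R_k+E_{s'}\preceq H(y_1^n,\ldots,y_{s'}^n|W_1,\ldots,W_s,G)\preceq E_s+(m_{s'}-m_s)\Big(\frac{E_s}{m_s}+n\beta\log P\Big).
\]
Dividing by $m_{s'}$,
\begin{equation}\label{eq:step}
\frac{n}{m_{s'}}\sum_{k=s+1}^{s'}R_k+\frac{E_{s'}}{m_{s'}}\preceq\frac{E_s}{m_s}+\frac{m_{s'}-m_s}{m_{s'}}\,n\beta\log P .
\end{equation}
Facts (a) and (b) also give $nR_1+E_1\preceq Nn\log P$. We divide this by $N$ and add \eqref{eq:step} along the chain $1,2,\ldots,s$, or along the chain $1,2,\ldots,s,K$. In DoF terms, for $1\leq s\leq K-1$,
\begin{align}
\sum_{i=1}^s\frac{d_i-\beta N}{m_i}&\leq\alpha,\label{eq:ob1}\\
\sum_{i=1}^s\frac{d_i-\beta N}{m_i}+\frac1{m_K}\Big(s\beta N+\sum_{i>s}d_i-\beta m_K\Big)&\leq\alpha.\label{eq:ob2}
\end{align}
Both also hold for $s=0$. There \eqref{eq:ob2} says $\sum_kd_k\leq m_K$, which follows from (a), (b) and (c).

Now let $s$ be the number of users with $d_k>\beta N$. If $s<K$, then \eqref{eq:mixed} is \eqref{eq:ob1} or \eqref{eq:ob2}, according to whether its second term is zero or positive. If $s=K$, then \eqref{eq:mixed} is \eqref{eq:ob2} with $K-1$ in place of $s$. This proves the outer bounds in both theorems.

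\section{Achievability}
We switch off any transmit antennas beyond $KN$, so that $m_K=M$.

\subsection{The delayed CSIT setting}\label{sec:delayed}
We first ignore noise. A \emph{form} is a linear combination of data symbols whose coefficients depend on past channel states, so that the transmitter can compute it. Let $\cY_k$ be the span of the forms observed by user $k$. For a set $A$ of users, called a \emph{pool}, let $\cY_A=\sum_{k\in A}\cY_k$.

A \emph{run} of length $T$ and width $D\leq M$ sends $DT$ forms, $D$ per slot, from the first $D$ antennas. The scheme uses only the following property of runs.
\begin{itemize}
\item[($\star$)] Each user observes $NT$ forms, which the transmitter knows when the run ends. Almost surely, all $DT$ transmitted forms are linear combinations of those observed by any pool $A$ with $|A|N\geq D$.
\end{itemize}
It holds because all square submatrices of $\bH(t)$ are almost surely invertible.

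A \emph{relation} on $Q\subseteq[K]$ is a tuple of forms $(w_k)_{k\in Q}$ with sum zero. Its order is $|Q|$. It is \emph{delivered} if $w_k\in\cY_k$ for every $k\in Q$ at the end of the scheme. A relation of order one is the zero form, so it is always delivered.

Each user has $S$ data symbols. We take $S$ to be a multiple of $MN(K!)^3$, which makes all the counts below integers. The scheme has $K$ phases.

\subsubsection*{Phase 1: creating relations}
Arrange the data in $S$ tuples $(a_1,\ldots,a_K)$, where $a_k$ is meant for user $k$. Send the $S$ sums $\sum_ka_k$ in a run of width $M$ and length $S/M$. By ($\star$), each sum equals $\sum_kg_k$ for some $g_k\in\cY_k$. Thus $(a_k-g_k)_{k\in[K]}$ is a relation of order $K$. If it is delivered, then $a_k\in\cY_k$ for all $k$.

Here and below, such decompositions are obtained by inverting square channel submatrices chosen by a fixed rule. All nodes therefore use the same coefficients.

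\subsubsection*{Phases $2$ to $K$: lowering the order}
These phases correspond to $j=K-1,K-2,\ldots,1$. Each replaces all the relations of order $j+1$ by relations of order $j$, using the next two lemmas.

\begin{lemma}\label{lem:lower}
Given $j$ relations on a set $Q$ of size $j+1$, there is a form $f$ with the following property. Once $f\in\cY_A$ for every $j$-subset $A$ of $Q$, the transmitter can construct one relation on each $j$-subset of $Q$ such that delivering these $j+1$ relations delivers the $j$ given ones.
\end{lemma}

\begin{proof}
Fix $k_0\in Q$. Index the given relations as $w^{(l)}$, $l\in Q\setminus\{k_0\}$, and let $w^{(k_0)}$ be the zero relation. Define
\[
f=\sum_{k\in Q}w_k^{(k)} .
\]
For every $l\in Q$ the entries of $w^{(l)}$ sum to zero, so
\[
f=\sum_{k\in Q\setminus\{l\}}\big(w_k^{(k)}-w_k^{(l)}\big).
\]
By hypothesis we also have $f=\sum_{k\in Q\setminus\{l\}}g_k^{(l)}$ with $g_k^{(l)}\in\cY_k$. Hence
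\[
\big(w_k^{(k)}-w_k^{(l)}-g_k^{(l)}\big)_{k\in Q\setminus\{l\}}
\]
is a relation on $Q\setminus\{l\}$. If all of these are delivered, then $w_k^{(k)}-w_k^{(l)}\in\cY_k$ for all $k,l\in Q$, the case $l=k$ being trivial. Therefore
\[
w_k^{(l)}=\big(w_k^{(k)}-w_k^{(k_0)}\big)-\big(w_k^{(k)}-w_k^{(l)}\big)\in\cY_k .\qedhere
\]
\end{proof}

The second lemma delivers forms to pools. For $j=1$ it is the MAT scheme for symbols wanted by two users.

\begin{lemma}\label{lem:pool}
Let $1\leq j\leq K-1$, and let every set $Q$ of size $j+1$ be given $\mu$ forms. Suppose that the numbers
\[
\sigma_i=\frac{\mu}{N\binom{K-1}{i}},\qquad 1\leq i\leq K-j,
\]
are integers. Then runs of width at most $(K-1)N$ and of total length $\sum_{i=1}^{K-j}\binom{K}{i+j}\sigma_i$ suffice to place the forms of each $Q$ in $\cY_A$ for every $j$-subset $A$ of $Q$.
\end{lemma}

\begin{proof}
We transmit in levels $i=1,\ldots,K-j$. At level $i$, each set $Q$ of size $i+j$ has $(K-i)N\sigma_i$ forms. They are sent in one run of width $(K-i)N$ and length $\sigma_i$. At level one these are the $\mu$ given forms.

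The forms of a set $Q'$ at level $i+1$ are built as follows. Each $k\in Q'$ observed $N\sigma_i$ forms in the run of $Q'\setminus\{k\}$. Place them in row $k$ of an $(i+j+1)\times N\sigma_i$ array. Multiply the array on the left by a fixed $(i+1)\times(i+j+1)$ Vandermonde matrix with distinct nodes, in which any $i+1$ columns are independent. The entries of the product are the forms of $Q'$. There are
\[
(i+1)N\sigma_i=(K-i-1)N\sigma_{i+1}
\]
of them, as required.

We claim that after the last level, the forms of every set $Q$ at every level lie in $\cY_A$ for all $j$-subsets $A$ of $Q$. We use downward induction on $i$. At level $K-j$ the width is $jN$, so the claim follows from ($\star$).

Now let $Q$ be a set at level $i<K-j$, let $A$ be a $j$-subset of $Q$, and let $k\notin Q$. By induction, the forms of $Q'=Q\cup\{k\}$ lie in $\cY_A$. The $j$ rows of the array of $Q'$ that are indexed by $A$ also lie in $\cY_A$. Solving for the other $i+1$ rows shows that row $k$ lies in $\cY_A$. Thus $\cY_A$ contains everything observed in the run of $Q$ by the users of $A$ and by the users outside $Q$. These are $j+(K-i-j)=K-i$ users, so ($\star$) proves the claim.
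\end{proof}

Let $\rho_j$ be the number of relations of order $j$ on each $j$-set, so that $\rho_K=S$. In the phase for $j$, we divide the relations on each $(j+1)$-set into $\mu_j=\rho_{j+1}/j$ groups of $j$. We form $f$ for each group and send these forms by Lemma \ref{lem:pool}. Lemma \ref{lem:lower} then supplies the relations of order $j$, which depend only on channel states from completed runs. Each $j$-set lies in $K-j$ sets of size $j+1$, so $\rho_j=(K-j)\mu_j$. Hence
\[
\rho_j=\frac{S}{\binom{K-1}{j-1}},\qquad \mu_j=\frac{S}{j\binom{K-1}{j}} .
\]
After the last phase only relations of order one remain. By Lemma \ref{lem:lower}, all the earlier relations are then delivered, and every user has its $S$ data symbols.

\subsubsection*{Counting the slots}
Level $i$ occurs in the phases for $j=1,\ldots,K-i$. Its total length over these phases is
\begin{equation}\label{eq:level}
\frac{S}{N\binom{K-1}{i}}\sum_{j=1}^{K-i}\frac{\binom{K}{i+j}}{j\binom{K-1}{j}} .
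\end{equation}
Let $c_j=\binom{K-1}{i+j-1}\big/\binom{K-1}{j-1}$. Then
\[
c_j-c_{j+1}=\frac{\binom{K}{i+j}}{Kj\binom{K-1}{j}}\Big[(i+j)(K-j)-j(K-i-j)\Big]=\frac{i\binom{K}{i+j}}{j\binom{K-1}{j}} .
\]
Since $c_1=\binom{K-1}{i}$ and $c_{K-i+1}=0$, the sum telescopes and \eqref{eq:level} equals $S/(iN)$. Including Phase 1, the number of slots is
\begin{equation}\label{eq:total}
\frac SM+\sum_{i=1}^{K-1}\frac{S}{iN}=S\tau_K .
\end{equation}
The number of runs does not depend on $S$.

For any $s\leq K$ we have $M\geq(s-1)N$. The same scheme therefore gives $S$ symbols to each of any $s$ users in $S\tau_s$ slots. Suppose user $k$ is to receive $e_k$ symbols, where $e_1\geq\cdots\geq e_K$ and $e_{K+1}=0$. For each $s$, we serve the users in $[s]$ with $e_s-e_{s+1}$ symbols each. Up to a bounded rounding term, this takes
\begin{equation}\label{eq:nested}
\sum_{s=1}^K(e_s-e_{s+1})\tau_s=\sum_{i=1}^K\frac{e_i}{m_i}
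\end{equation}
slots.

\subsubsection*{Noise and power}
We describe this step for general $\alpha>0$, since it is used again below. Fix a block of the scheme, with length independent of $P$, and a small $\delta>0$. Draw each data symbol uniformly from the points of $P^{\delta/4}\Zi$ of modulus at most $P^{(\alpha-\delta)/2}$. Each symbol carries $\alpha-\frac32\delta$ DoF.

All encoding and decoding coefficients are $O_p(1)$, because they involve finitely many products and inverses of almost surely invertible matrices. Hence every form is $O_p(P^{(\alpha-\delta)/2})$. If a receiver knows its observed forms to within $O_p(1)$, it computes its data symbols to within $O_p(1)$. Rounding then recovers all of them with probability tending to one. The transmitter stays silent in any slot where $\|X(t)\|^2$ would exceed $P$, an event whose probability tends to zero.

Successive blocks see independent channels. By Fano's inequality, the mutual information between a user's data in one block and its estimate is a fraction $1-o(1)$ of the entropy of that data. Random coding across blocks achieves this mutual information.

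With delayed CSIT we have $\alpha=1$, and the receivers see their forms in unit noise. Letting the block grow and $\delta\to0$ in \eqref{eq:nested} proves Theorem \ref{thm:delayed}.

\subsection{The mixed CSIT setting}
The case $\alpha=1$ is covered by Section \ref{sec:delayed}, so let $\beta>0$. We use the model of Section \ref{sec:equiv} and assume first that $0<\delta<\min\{\alpha,\beta\}$.

\subsubsection*{Two layers in every slot}
The next lemma carries out a run at power $P^{\alpha}$ and delivers zero-forced symbols in each of its slots.

\begin{lemma}\label{lem:layers}
Fix $T$. For $t\in[T]$, let the transmitter have $x(t)\in\mathbb{C}^M$ with $x(t)=O_p(P^{(\alpha-\delta)/2})$, and $u(t)\in\cC\cap\Zi^{KN}$ with $u(t)=O_p(P^{(\beta-\delta)/2})$. Define $v(0)=0$ and
\begin{equation}\label{eq:virtual}
v(t)=\Phi(\bH(t))x(t)+\mathbf{B}(t)v(t-1).
\end{equation}
There is a scheme of $T+K$ slots in which, with probability tending to one, $\|X(t)\|^2\leq P$ in every slot, and each receiver $k$ recovers every $u_k(t)$ exactly and every $v_k(t)$ to within a constant.
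\end{lemma}

\begin{proof}
Since $\mathbf{B}(t)$ maps $\cC$ into $\cC$, every $v(t)$ lies in $\cC$. Let $q(t)$ be a point of the lattice $\cC\cap\Zi^{KN}$ nearest to $v(t)$. This lattice has full rank in $\cC$, so $q(t)-v(t)$ is bounded. The transmitter knows $q(t-1)$ before slot $t$, and sends
\[
X(t)=\Phi(\hH(t))^{-1}\big(P^{\beta/2}q(t-1)+P^{\delta/4}u(t)\big)+x(t).
\]
As $T$ is fixed, $q(t)=O_p(P^{(\alpha-\delta)/2})$, and hence $X(t)=O_p(P^{1/2-\delta/4})$.

We now apply \eqref{eq:equiv}. The leakage of $u(t)$ is $O_p(1)$. The leakage of $q(t-1)$ is $\mathbf{B}(t)v(t-1)+O_p(1)$. By \eqref{eq:virtual},
\begin{equation}\label{eq:rx}
\bar Y_k(t)=P^{\beta/2}q_k(t-1)+P^{\delta/4}u_k(t)+q_k(t)+O_p(1).
\end{equation}
In slot $T+k$, the transmitter sends $P^{\delta/4}q_k(T)$ from its first $N$ antennas. Receiver $k$ recovers $q_k(T)$ by inverting its channel and rounding.

The receiver then works backward in time. Knowing $q_k(t)$, it subtracts this term from \eqref{eq:rx}. The term $P^{\delta/4}u_k(t)$ is $O_p(P^{\beta/2-\delta/4})$, so rounding to the nearest multiple of $P^{\beta/2}$ gives $q_k(t-1)$. Subtracting again and rounding to the nearest multiple of $P^{\delta/4}$ gives $u_k(t)$. Each of these finitely many steps succeeds with probability tending to one.
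\end{proof}

We call $x$ the \emph{delayed layer} and $u$ the \emph{zero-forced layer}. In the delayed layer, we regard the entries of $v_k(t)$ as the forms observed by user $k$. By \eqref{eq:virtual}, $v_k(t)$ is $\mathbf{R}_k(t)\bH_k(t)x(t)$ plus a linear function of $x(1),\ldots,x(t-1)$. If only the first $D$ entries of each $x(t)$ are used, a pool with at least $D$ antennas can solve for $x(1),x(2),\ldots$ in turn, with $O_p(1)$ coefficients.

So property ($\star$) holds, and all of Section \ref{sec:delayed} applies to the delayed layer. Each data symbol carries $\alpha-\frac32\delta$ DoF, and each run costs $K$ extra slots.

\subsubsection*{Using the zero-forced layer}
The two layers have different resolutions, so we divide their signals into small digits. Let $b=\lceil P^{\delta/2}\rceil$. A \emph{digit} is a Gaussian integer whose real and imaginary parts have modulus at most $b$. It carries $\delta$ DoF.

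Write each coordinate of $u_k(t)$ in base $4Kb$, with $\lfloor\beta/\delta\rfloor-1$ positions. Each position holds a digit or a sum of at most $K-1$ digits. This representation is unique, and $u(t)=O(P^{(\beta-\delta)/2})$. We have $u(t)\in\cC$ provided that the contents of each position of a shared coordinate sum to zero over the users. The positions can therefore be used in three ways.
\begin{enumerate}
\item A free position carries one data digit to its user.
\item A shared position can carry data digits to any $K-1$ users. The remaining user sits out, and receives minus their sum.
\item Shared positions can deliver a relation of order $K$ produced by Phase 1 in the delayed layer. Round its first $K-1$ entries to Gaussian integers and expand each in base $b$. With probability tending to one, $\lceil\alpha/\delta\rceil+1$ digits suffice. Send these digits to users $1,\ldots,K-1$ as in item 2. User $K$ receives minus the digit sums, from which it computes its own entry to within a constant. Every user then recovers its data symbol.
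\end{enumerate}
In the third case, each shared position gives $\delta(1-O(\delta))$ DoF to all $K$ users.

\subsubsection*{Allocating the two layers}
Let $d_1\geq\cdots\geq d_K$ satisfy \eqref{eq:mixed}, and put
\[
p_k=\min\{d_k,\beta N\},\qquad e_k=d_k-p_k,\qquad r=\Big(\sum_kp_k-\beta M\Big)^+ .
\]
We have $r\leq\beta\nu$. Since $M\geq(K-1)N$, we also have $r\leq p_k$ for every $k$. We split the demand as $d_k=e_k+r+(p_k-r)$, and first count resources in the limit $\delta\to0$.

The delayed layer delivers the parts $e_k$ by the complete scheme of Section \ref{sec:delayed}. It also performs Phase 1 alone on $r$ DoF per user. By \eqref{eq:nested}, the fraction of slots that it needs is
\[
\frac1\alpha\Big(\sum_{i=1}^K\frac{e_i}{m_i}+\frac rM\Big).
\]
This is at most one by \eqref{eq:mixed}. Any remaining slots form a run with $x(t)=0$.

The zero-forced layer offers $\beta(N-\nu)$ DoF of free positions to each user, and $\beta\nu$ DoF of shared positions. The relations from Phase 1 take $r$ of the latter, which leaves $c=\beta\nu-r$. After using its free positions, user $k$ still needs
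\[
p_k'=\big(p_k-r-\beta(N-\nu)\big)^+\leq c .
\]
We claim that $\sum_kp'_k\leq(K-1)c$. This is clear if some $p'_k$ is zero. Otherwise,
\[
\sum_kp_k'\leq(r+\beta M)-Kr-K\beta(N-\nu)=(K-1)c .
\]
Thus $\sum_k(c-p'_k)\geq c$. We can therefore choose one user to sit out in each remaining shared position so that user $k$ sits out for at most $c-p_k'$ DoF. All demands are then met.

To obtain a finite block, fix $\eta>0$ and scale all the demands by $1-\eta$. Choose $\delta$ small enough that the $O(\delta)$ losses fit in the resulting slack. Next choose a frame long enough that rounding of the counts and the $K$ extra slots per run also fit. This is possible because the number of runs in a frame is bounded.

A block consists of $L$ frames. The relations that a frame hands to the zero-forced layer are delivered in the next frame, and those of the last frame are discarded. The block length does not depend on $P$, so the coding argument of Section \ref{sec:delayed} achieves at least $(1-\eta)(1-1/L)\,d_k$ DoF for each user $k$. Letting $L\to\infty$ and $\eta\to0$ shows that $d$ is in the DoF region.

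Finally, if $\alpha=0$, then \eqref{eq:mixed} forces $e_k=0$ and $r=0$. The same construction applies with $x(t)=q(t)=0$. This completes the proof of Theorem \ref{thm:mixed}.

\section{Conclusion}
We determined the DoF region of the $K$-user MIMO BC with delayed or mixed CSIT for all $M\geq(K-1)N$. With delayed CSIT, the Maddah-Ali--Tse bound is achieved by turning the demands into relations and lowering their order through transmissions to pools of receivers. With mixed CSIT, relations also allow the layering of Gou and Jafar to serve all $K$ users in every slot. Both steps use the condition $M\geq(K-1)N$, and we make no claim for smaller $M$.

\end{document}
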